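\documentclass[oneside,10pt,article]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lie}{\mathrm L}
\DeclareMathOperator{\dv}{div}
\chapterstyle{article}

\begin{document}
\title{Projective Flatness of the Hitchin and Hitchin--Witten Connections in the Presence of Holomorphic Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersen and Gammelgaard proved that the Hitchin and Hitchin--Witten connections of a rigid holomorphic family of K\"ahler structures are projectively flat when there are no holomorphic vector fields. We remove this hypothesis for all compact manifolds of real dimension at most four, for products of projective lines in every dimension, and for families of compact manifolds which descend to a compact K\"ahler base. The general case is left open. We show that it contains a problem on enveloping algebras of arbitrary Lie algebras.
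\end{abstract}

\chapter{Introduction}

Hitchin \cite{H} and Axelrod, Della Pietra and Witten \cite{ADW} compared the K\"ahler quantizations of the moduli space of flat connections by means of a projectively flat connection over Teichm\"uller space. Witten \cite{W} found an analogue for complex gauge group. Andersen \cite{A} constructed the first connection for general rigid families of K\"ahler structures. Andersen and Gammelgaard \cite{AG} did the same for the second, and proved that both are projectively flat if no member of the family has a non-zero holomorphic vector field.

The same hypothesis appears in the algebro-geometric flatness criterion of Baier, Bolognesi, Martens and Pauly \cite{BBMP}, which is applied to parabolic bundles in \cite{BMW,O}. Particular moduli spaces have been handled by other means. Van Geemen and de Jong \cite{GJ} treat rank two in genus two, and Andersen and Henke \cite{AH} deduce flatness in genus zero from the Knizhnik--Zamolodchikov connection. Andersen and Rasmussen \cite{AR} construct Hitchin connections for larger families, including some on coadjoint orbits, where flatness is not expected. General Hitchin connections are also studied in the recent preprint \cite{X}, which we know only in excerpts. We know of no earlier flatness theorem for all rigid families on, say, $\PP^2$ or $(\PP^1)^n$ with $n\ge2$.

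We keep the setting of \cite{AG}. Thus $(M,\omega)$ is a connected symplectic manifold with a prequantum line bundle $\mathcal L$, with $H^1(M,\mathbb R)=0$, and with $c_1(M,\omega)=\lambda[\frac{\omega}{2\pi}]$ for an integer $\lambda$. A connected complex manifold $\T$ parametrizes a holomorphic family $J$ of K\"ahler structures. The family has Ricci potentials $F$, and no member $M_\sigma$ has non-constant holomorphic functions. It is \emph{rigid}, meaning that the symmetric bivector field defined by $V'[J]=G(V)\cdot\omega$ is holomorphic. With
\[
b(V)=\Delta_{G(V)}+2\nabla_{G(V)\cdot dF}-2\lambda V'[F],
\]
the Hitchin and Hitchin--Witten connections are
\[
\nabla^T_V+\frac{b(V)}{4k+2\lambda}+V'[F]
\qquad\text{and}\qquad
\nabla^T_V+\frac{b(V)}{2t}-\frac{\bar b(V)}{2\bar t}+V[F].
\]
Here $\nabla^T$ is the trivial connection, $\operatorname{Re}t=k$, and the denominators are non-zero. They act on holomorphic and on smooth sections of $\mathcal L^k$, respectively.

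\begin{theorem}\label{thm:main}
Let $M$ be compact. Both connections are projectively flat in each of the following cases.
\begin{enumerate}
\item[(i)] The real dimension of $M$ is at most four.
\item[(ii)] For $\sigma$ in a non-empty open subset of $\T$, there is a bimeromorphic morphism from $M_\sigma$ onto $\PP^2\times N$ or $(\PP^1)^n\times N$. Here $n\ge0$, and $N$ is a compact complex manifold without non-zero holomorphic vector fields, possibly a point.
\end{enumerate}
\end{theorem}

For compact $M$, the theorem of \cite{AG} is contained in the case $n=0$ of (ii). Our second result puts no condition on the dimension or on the symmetry groups.

\begin{theorem}\label{thm:base}
Let $M$ be compact. Suppose that a group $\Gamma$ acts symplectically on $M$, and holomorphically, freely and properly discontinuously on $\T$, so that $J$ is equivariant. If $\T/\Gamma$ is a compact K\"ahler manifold, then both connections are projectively flat.
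\end{theorem}

The statement one would like is that both connections are always projectively flat. We neither prove nor disprove it.

\subsection*{Outline}

Section \ref{sec:half} identifies the obstruction found in \cite{AG} with a commutator of holomorphic operators on half-forms, which we call the anomaly. Section \ref{sec:surf} is the main part of the paper and shows that the anomaly vanishes on $\PP^2$ and $\PP^1\times\PP^1$. The two theorems are proved in section \ref{sec:flat}. Section \ref{sec:orbits} constructs rigid families to which Theorem \ref{thm:main} applies and discusses the general case.

\chapter{Operators on Half-Forms}\label{sec:half}

We first list what is needed from \cite{AG}. Put
\[
c(V)=-\Delta_{G(V)}F-dF\cdot G(V)\cdot dF-2\lambda V'[F],
\qquad \Omega=\partial_\T c .
\]
These are forms on $\T$ with values in functions on $M$. Let $\rho$ be the Ricci form, $\delta$ the divergence, and $X'_f$ the $(1,0)$-part of the Hamiltonian vector field of $f$.
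\begin{enumerate}
\item[(A)] Both connections are projectively flat if and only if $X'_{\Omega(V,W)}=0$ for all $V,W$ \cite[Theorem 4.11]{AG}. Equivalently, the values of $\Omega$ are constant on $M$.
\item[(B)] As functions on the holomorphic cotangent bundle, $G(V)$ and $G(W)$ Poisson commute \cite[Proposition 2.5]{AG}.
\item[(C)] We have $\bar\partial c(V)=\frac i2\delta(G(V)\cdot\rho)$. The operator $[\Delta_{G(V)},\Delta_{G(W)}]$ has order at most one, and its symbol satisfies
\[
4iX'_{\Omega(V,W)}=\sigma_1[\Delta_{G(V)},\Delta_{G(W)}]+2G(V)\cdot dc(W)-2G(W)\cdot dc(V).
\]
See \cite[Propositions 4.3 and 4.5]{AG} and the text between them.
\item[(D)] The form $\bar\partial_\T c$ is purely imaginary, by the formula for it in \cite[Proposition 4.4]{AG}.
\end{enumerate}

\subsection*{The Anomaly}

Let $X$ be a complex manifold. The sheaf of holomorphic differential operators on half-forms is globally defined, even if $K_X$ has no square root, and it has a canonical transposition. A vector field $\xi$ acts by the Lie derivative $\Lie_\xi$, which is skew. We regard a symmetric bivector field as the function $G=G^{ij}p_ip_j$ on $T^*X$.

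\begin{definition}
A \emph{quantization} of a holomorphic symmetric bivector field $G$ is a holomorphic operator $\hat G$ on half-forms, of order at most two, which has symbol $G$ and equals its transpose.
\end{definition}

Two quantizations differ by a function. A local holomorphic volume form $\nu$ gives the quantization
\[
\hat G_\nu(f\nu^{1/2})=\dv_\nu(G\cdot df)\,\nu^{1/2},
\]
which is the only one annihilating $\nu^{1/2}$. Hence
\begin{equation}\label{eq:volume}
\hat G_{\psi^2\nu}=\hat G_\nu-\psi^{-1}\dv_\nu(G\cdot d\psi).
\end{equation}

Suppose that $\{G_1,G_2\}=0$. Then $[\hat G_1,\hat G_2]$ is skew and of order at most two, so
\[
[\hat G_1,\hat G_2]=\Lie_\ell
\]
for a holomorphic vector field $\ell$, the \emph{anomaly}. Obstructions of this kind go back to Carter \cite{C}; see also \cite{DV,GS}. Replacing $\hat G_i$ by $\hat G_i+c_i$ replaces $\ell$ by
\begin{equation}\label{eq:change}
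\ell+2(G_1\cdot dc_2-G_2\cdot dc_1).
\end{equation}
So if $X$ has only constant holomorphic functions and the $G_i$ have global quantizations, then $\ell=\ell(G_1,G_2)$ depends only on $G_1\wedge G_2$.

If $X'\to X$ is a bimeromorphic morphism of compact manifolds, then bivector fields and their quantizations descend to $X$ by Hartogs' theorem. The anomaly on $X'$ vanishes if and only if it vanishes on $X$.

\subsection*{The Curvature as an Anomaly}

The operator in the next proposition is the one used for the metaplectic Hitchin connection in \cite{AGL}, taken at level zero.

\begin{proposition}\label{prop:anomaly}
The operator $\Delta_{G(V)}+c(V)$ on the half-forms of $M_\sigma$ is a quantization of $G(V)$, and
\[
\ell(G(V),G(W))=4iX'_{\Omega(V,W)} .
\]
\end{proposition}

\begin{proof}
Write $G=G(V)$, and let $e^\varphi=\det(g_{i\bar j})$ in holomorphic coordinates. In the frame $(dz^1\wedge\dots\wedge dz^m)^{1/2}$ we have
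\[
\Delta_G=(\partial_i+\tfrac12\varphi_i)G^{ij}(\partial_j-\tfrac12\varphi_j)=\partial_iG^{ij}\partial_j-q,
\]
where $q=\frac12\partial_i(G^{ij}\varphi_j)+\frac14G^{ij}\varphi_i\varphi_j$. Since $\rho=-i\partial\bar\partial\varphi$,
\[
\bar\partial q=\tfrac12(\partial_i+\varphi_i)(G^{ij}\bar\partial\varphi_j)=\tfrac i2\delta(G\cdot\rho).
\]
By (C), the function $c(V)-q$ is holomorphic, which proves the first claim.

Both the half-form bundle and $\mathcal L^k$ have local frames which are parallel in the $(1,0)$-directions. In such frames, $\Delta_G$ has the same expression on the two bundles. The first-order symbol of $[\Delta_{G(V)}+c(V),\Delta_{G(W)}+c(W)]$ is therefore the right-hand side of the formula in (C).
\end{proof}

\begin{proposition}\label{prop:holo}
The form $\Omega$ is holomorphic and closed on $\T$. If the anomalies $\ell(G(V),G(W))$ vanish over a non-empty open subset of $\T$, then both connections are projectively flat over $\T$.
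\end{proposition}

\begin{proof}
By (D), we have $\bar\partial_\T c=-\partial_\T\bar c$. Thus $\bar\partial_\T\Omega=-\partial_\T\bar\partial_\T c=0$, and clearly $\partial_\T\Omega=0$. For $x,y\in M$, the holomorphic two-form $\Omega|_x-\Omega|_y$ vanishes on the given open set by Proposition \ref{prop:anomaly}. It therefore vanishes on $\T$, and (A) applies.
\end{proof}

\chapter{The Anomaly on Surfaces}\label{sec:surf}

This section is devoted to the following result.

\begin{theorem}\label{thm:surf}
Let $X$ be $\PP^2$ or $\PP^1\times\PP^1$. If $G_1,G_2\in H^0(X,S^2TX)$ Poisson commute, then their quantizations commute.
\end{theorem}

We may assume that $G_1$ and $G_2$ are linearly independent, and we are free to change the basis of the pencil which they span. Call the pencil \emph{degenerate} if some non-zero member has identically vanishing determinant.

\subsection*{Local Normal Forms}

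Suppose first that the pencil is not degenerate. Then neither root of $\det(G_2-\mu G_1)$, viewed as a polynomial in $\mu$, is a constant function. We recall the classical normal forms; compare \cite{BMP}. In null coordinates for $G_1$ near a general point,
\[
G_1=\Lambda^{-1}p_zp_w,\qquad G_2=Pp_z^2+Qp_w^2+fG_1 .
\]
The coefficients of $p_z^3$ and $p_w^3$ in $\{G_1,G_2\}$ give $P=P(z)$ and $Q=Q(w)$. If both vanished, $f$ would be constant, which is excluded. Those of $P,Q$ which do not vanish can be made constant by reparametrizing $z$ and $w$.

Let $\nu$ be the volume form of the metric $G_1^{-1}$, taken up to a constant factor. The operators $\hat G_{i,\nu}$ are single-valued and have rational coefficients on $X$. We write $L_i=\dv_\nu(G_i\cdot d\,\cdot\,)$ for their expressions in the frame $\nu^{1/2}$.

If $Q=0$ and $P=1$, the two roots coincide with $f$. The remaining equations are $f_z=0$ and $f_w=-2\Lambda_z$. Taking $w=f$, we get $\Lambda_z=-\frac12$ and
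\begin{equation}\label{eq:jordan}
G_2=p_z^2+wG_1,\qquad L_1=\Lambda^{-1}\partial_z\partial_w,\qquad L_2=\partial_z^2+wL_1 .
\end{equation}
These operators commute, because $[L_1,\partial_z^2]=-\Lambda^{-1}\partial_zL_1$ and $[L_1,w]=\Lambda^{-1}\partial_z$.

If $PQ\ne0$, a linear change of coordinates gives $G_1=\Lambda^{-1}(p_u^2-p_v^2)$ and $G_2=VG_1-p_v^2$ for a function $V$. The remaining equations say that $V=V(v)$ and that $U=\Lambda+V$ depends only on $u$. The roots are $U$ and $V$, and
\begin{equation}\label{eq:liouville}
G_1=\frac{p_u^2-p_v^2}{U-V},\qquad G_2=\frac{Vp_u^2-Up_v^2}{U-V},\qquad \nu=(U-V)\,du\wedge dv .
\end{equation}
Here $\partial_u^2=UL_1-L_2$ and $\partial_v^2=VL_1-L_2$. This gives $0=[\partial_u^2,\partial_v^2]=(U-V)[L_2,L_1]$, so the operators commute again.

In both cases, we must compare these commuting operators, which may have poles, with the holomorphic quantizations.

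Say that $G$ is \emph{logarithmic} along a curve $D$ if, in coordinates $(s,t)$ at a general point of $D=\{s=0\}$, it is a quadratic form in $sp_s$ and $p_t$ with holomorphic coefficients.

\begin{lemma}\label{lem:log}
If $G$ is logarithmic along $D$, and $\nu'=s^ah\,ds\wedge dt$ with $a\in\C$ and $h$ a unit, then $\hat G_{\nu'}$ is holomorphic at a general point of $D$.
\end{lemma}

\begin{proof}
Let $\psi^2=s^ah$. The vector field $G\cdot d\log\psi$ and the function $G(d\log\psi,d\log\psi)$ are holomorphic. Now apply \eqref{eq:volume} to $ds\wedge dt$.
\end{proof}

\subsection*{Equal Roots}

\begin{proposition}\label{prop:equal}
Theorem \ref{thm:surf} holds for pencils of the form \eqref{eq:jordan}.
\end{proposition}

\begin{proof}
It suffices to show that the $\hat G_{i,\nu}$ have no pole along any irreducible curve $D\subset X$, for then they are global quantizations.

The $L_i$ annihilate all functions of $w$. By \eqref{eq:volume}, the $\hat G_{i,\nu}$ are unchanged when $\nu$ is replaced by $\nu/(w-\mu)$, the volume form belonging to $G_2-\mu G_1$. So there is no pole if some member of the pencil is non-degenerate at a general point of $D$. Suppose that all members degenerate along $D$. By Lemma \ref{lem:log}, it is enough to prove that they are logarithmic.

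Let $\xi$ generate the foliation by level sets of the rational function $w$ near a general point of $D$. Then $G_i=\xi\eta_i$ for holomorphic vector fields $\eta_i$, which are proportional to $\xi$ on $D$. If $\xi$ is tangent to $D$, so are the $\eta_i$, and we are done.

Otherwise there are coordinates $(s,w)$ with $D=\{s=0\}$ in which
\[
G_1=a\,p_sp_w+b\,p_s^2,\qquad G_2=wG_1+e\,p_s^2 .
\]
Here $a,b,e$ are holomorphic and $a$ vanishes on $D$. The equation $\{G_1,G_2\}=0$ reads
\[
\partial_s(e/a^2)=-1/a,\qquad ab+2be_s-2eb_s+ae_w=0 .
\]
The first equation shows that $1/a$ cannot have a simple pole. So $a=a_0s^{n+1}+\cdots$ with $n\ge1$, and $e=a_0s^{n+2}/n+\cdots$. If $b=b_0s^j+\cdots$ with $j\le1$ and $b_0\neq0$, the coefficient of $s^{n+1+j}$ in the second equation would be
\[
a_0b_0\bigl(1+2(n+2-j)/n\bigr)\ne0 .
\]
Hence $a,b,e$ are all divisible by $s^2$, and the $G_i$ are logarithmic.
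\end{proof}

\subsection*{Distinct Roots}

In the case \eqref{eq:liouville}, the rational functions $c_i=\hat G_i-\hat G_{i,\nu}$ do have poles in general. We show that a suitable combination of them is regular along a general coordinate curve.

Choose a smooth projective surface $Y$ and a generically finite morphism $\pi\colon Y\to X$ such that $U,V\colon Y\to\PP^1$ are morphisms and $du,dv$ are rational one-forms on $Y$. This is possible since $p_u^2=UG_1-G_2$ and $p_v^2=VG_1-G_2$.

\begin{lemma}\label{lem:poles}
The function $\phi=c_2-Vc_1$ has no pole along an irreducible curve $D\subset Y$ on which $V$ is non-constant.
\end{lemma}

\begin{proof}
We work near a general point of $D$. The derivative $V'=dV/dv$ is an algebraic function of $V$, so it is finite and non-zero there. Thus $v$ is holomorphic, and we have coordinates $(s,v)$ with $D=\{s=0\}$. If $U$ is non-constant on $D$, then in the same way $u$ is holomorphic and $U'$ is finite and non-zero. There are three cases.

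\emph{Case 1: $U$ is constant on $D$.} Choose $s$ so that $U-U|_D$, or $1/U$ if $U|_D=\infty$, is a power of $s$. Then $\partial_v$ is the same vector field in the coordinates $(u,v)$ and $(s,v)$. Let $\nu_0$ be a holomorphic volume form on $X$ near the image of our point, and write $\pi^*\nu_0=\psi^2\nu$. Each $\hat G_i-\hat G_{i,\nu_0}$ is holomorphic. By \eqref{eq:volume}, modulo holomorphic functions,
\[
\phi\equiv-\psi^{-1}(L_2-VL_1)\psi=\psi^{-1}\partial_v^2\psi .
\]
This is holomorphic, since $\psi$ is a power of $s$ times a unit.

\emph{Case 2: $U$ is non-constant on $D$, and $\pi(D)$ is a curve.} The rational functions $f_1=U+V$ and $f_2=UV$ on $X$ have no pole along $\pi(D)$. By \eqref{eq:liouville},
\[
\det\bigl(G_1(df_i,df_j)\bigr)=-(U'V')^2 ,
\]
which does not vanish on $D$. So $G_1$ is non-degenerate at a general point of $\pi(D)$, and both $c_i$ are holomorphic there.

\emph{Case 3: $U$ is non-constant on $D$, and $\pi(D)$ is a point $o$.} We shall reduce to Case 2 by blowing up $o$ once. Choose $s$ so that $u=h(v)+y$ with $y=s^e$ for some $e\ge1$. In the coordinates $(y,v)$,
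\begin{equation}\label{eq:y}
G_1=\frac{(1-h'^2)p_y^2+2h'p_yp_v-p_v^2}{U-V},\qquad G_2=UG_1-p_y^2 .
\end{equation}

Each non-zero $f\in\mathcal O_{X,o}$ has a leading term $f_n(v)s^n$ along $D$. These terms span the associated graded ring $R$ of a divisorial valuation centred at $o$. It is a domain with $R_0=\C$. Since $o$ is a smooth point of a surface, $R$ is finitely generated and of dimension two \cite{S}. Put
\[
R'=\bigcap_f R[1/f],
\]
where $f$ runs over the non-zero homogeneous elements of positive degree. Elements of $R'$ are regular away from the vertex of $\operatorname{Spec}R$, so they lie in the normalization of $R$. In particular, $R'$ is finite over $R$ and has no non-zero elements of negative degree.

Write $G_i$ as a quadratic form in $\theta=yp_y$ and $p_v$, and let $G_i^0$ be its part of lowest order in $s$. Since $G_i$ is holomorphic at $o$,
\begin{equation}\label{eq:stable}
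G_i^0(df,dg)\in R\qquad\text{for all } f,g\in R .
\end{equation}
The vector field $\theta$ is a positive multiple of the grading operator. If $G_i^0=\chi\theta^2$, then \eqref{eq:stable} gives $\chi f^2\in R$ for every homogeneous $f$ of positive degree, so $\chi\in R'$. Thus $\chi$ cannot have negative degree.

Applied to $G_1$ in \eqref{eq:y}, this forces $h'^2=1$. Applied next to $G_2$, it forces $U=V$ on $D$. After replacing $u$ by $\pm u+\text{const}$, we have $h(v)=v$ and $U-V=V'(v)y+O(y^2)$. Consequently
\[
G_1^0=\frac{2\theta p_v}{V'y^2},\qquad G_2^0=VG_1^0-\frac{\theta^2}{y^2}.
\]
In the coordinates $a=y^2$ and $b=y^2V(v)$, with $E=ap_a+bp_b$, this becomes
\begin{equation}\label{eq:leading}
G_1^0=4Ep_b,\qquad G_2^0=-4Ep_a .
\end{equation}

Let $\eta$ be $\partial_a$ or $\partial_b$, and let $f,g\in R$ be homogeneous of positive degree. Applying \eqref{eq:stable} to $(f,f)$ gives $f\eta(f)\in R$. Applying it to $(f,g)$ then gives $f^2\eta(g)\in R$. So $\partial_a$ and $\partial_b$ preserve every $R[1/f]$, and hence $R'$. They lower the degree, so $R'\subset\C[a,b]$. A two-dimensional graded subalgebra of $\C[a,b]$ which is stable under differentiation contains two independent linear forms. Therefore $R'=\C[a,b]$.

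From now on, measure degrees so that $a$ and $b$ have degree one. As $R\subset R'$ is finite and birational, $\dim R_n=n+O(1)$. The ideal of functions whose leading terms have degree at least $n$ thus has colength $n^2/2+O(n)$ in $\mathcal O_{X,o}$. If some local coordinate at $o$ had degree at least two, this colength would be at most $n^2/4+O(n)$. So there are coordinates $x_1,x_2$ at $o$ with leading terms $a,b$. It follows that $D$ dominates the exceptional curve $C$ of the blow-up of $o$. By \eqref{eq:leading},
\[
G_1=4Ep_2+O(|x|^2),\qquad G_2=-4Ep_1+O(|x|^2),\qquad E=x_1p_1+x_2p_2 .
\]

Use the chart $(x_1,x_2)=(r,rt)$ of the blow-up, where $\nu_0=dx_1\wedge dx_2=r\,dr\wedge dt$. The terms $O(|x|^2)$ are logarithmic along $C$, so their $\nu_0$-quantizations are holomorphic by Lemma \ref{lem:log}. The fields $Ep_j$ are holomorphic in this chart. Their $\nu_0$-quantizations are
\[
(x_1\partial_1+x_2\partial_2+\tfrac32)\partial_j ,
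\]
which annihilate $x_1^{-1/2}$. By \eqref{eq:volume}, they coincide with the quantizations defined by $dr\wedge dt$. Hence the $\hat G_i$ are holomorphic at a general point of $C$, and the argument of Case 2 applies on the blow-up.
\end{proof}

\begin{proposition}\label{prop:distinct}
Theorem \ref{thm:surf} holds for pencils of the form \eqref{eq:liouville}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:poles}, the function $\phi$ is holomorphic on a general fibre of $V\colon Y\to\PP^1$. The fibre is compact, so $\partial_u\phi=0$. Since the $\hat G_{i,\nu}$ commute, \eqref{eq:change} gives
\[
du(\ell)=\frac{2(\partial_uc_2-V\partial_uc_1)}{U-V}=\frac{2\,\partial_u\phi}{U-V}=0 .
\]
The $G_i$ are unchanged when $(u,U)$ and $(v,V)$ are interchanged, so $dv(\ell)=0$ as well.
\end{proof}

\subsection*{Degenerate Pencils}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
By Propositions \ref{prop:equal} and \ref{prop:distinct}, we may assume that $G_2$ has rank one. Then $G_2$ is a section of $\mathcal F^2$ for a saturated line subsheaf $\mathcal F\subset TX$.

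The Lie algebra $H^0(X,TX)$ is semisimple, so the constants in the quantizations can be chosen equivariantly. Consequently, for a global vector field $\xi$,
\begin{equation}\label{eq:equiv}
\{\xi,G\}=0\quad\text{implies}\quad[\Lie_\xi,\hat G]=0 .
\end{equation}
If $\mathcal F$ is trivial, then $G_2=\xi^2$ with $\{\xi,G_1\}=0$. We may take $\hat G_2=\Lie_\xi^2$ and conclude by \eqref{eq:equiv}. So assume that no non-zero member of the pencil is the square of a vector field.

Let $X=\PP^1\times\PP^1$, with $TX=\mathcal O(2,0)\oplus\mathcal O(0,2)$. Both degrees of $\mathcal F$ are non-negative and one is positive, so $\mathcal F$ is one of the summands. Say $G_2=a(x)p_x^2$. Write
\[
G_1=a_1(x)p_x^2+\textstyle\sum_j\xi_j\eta_j+b(y)p_y^2,
\]
where the $\xi_j$ are vector fields on the first factor and the $\eta_j$ are a basis of those on the second. Poisson commutativity says that $a_1$ is a constant multiple of $a$ and that $\{\xi_j,G_2\}=0$. By \eqref{eq:equiv}, the quantization of each term commutes with $\hat G_2$.

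Let $X=\PP^2$, with homogeneous coordinates $x$ and dual variables $p$. Then $\mathcal F=\mathcal O(1)$, so
\[
G_2=q(x)m(p)^2,
\]
where $m$ is linear and $q$ is a quadratic form which is not a square.

The algebra of global operators on half-forms is the degree zero part of $\C[x,\partial]$ modulo $x\cdot\partial+\frac32$. The Fourier transform $x\mapsto\partial$, $\partial\mapsto-x$ changes the sign of this element. It therefore induces an automorphism of the algebra, which preserves order and transposition and interchanges $x$ and $p$ in symbols, up to sign. If the transformed pencil is not degenerate, we are done. Otherwise the original pencil contains a member
\[
G_1=l(x)^2q'(p),
\]
with $l$ linear and $q'$ not a square. It is not proportional to $G_2$ on the quadric $x\cdot p=0$, since that would force $l^2$ to divide $q$.

Put $\beta=\sum_j\partial_{p_j}q'\,\partial_{x_j}q$. The equation $\{G_1,G_2\}=0$ says that
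\[
lm\beta=4\langle l,m\rangle qq'\qquad\text{on } x\cdot p=0 .
\]
Suppose that $\langle l,m\rangle\ne0$. Restricting to $l=0$ and to $m=0$ gives $q=ll'$ and $q'=mm'$. The bilinear form $\beta-4\langle l,m\rangle l'm'$ is then a multiple of $x\cdot p$. But it is a combination of the independent forms $lm,lm',l'm,l'm'$, so it has rank at most two, and its last coefficient is $-3\langle l,m\rangle\ne0$. This is a contradiction.

Hence $\langle l,m\rangle=0$, and $\beta=\kappa\,x\cdot p$ for a constant $\kappa$. Now $l(x)$ commutes with $m(\partial)$. The quantizations $\hat G_1=l\,q'(\partial)\,l$ and $\hat G_2=m(\partial)\,q\,m(\partial)$ therefore satisfy
\[
[\hat G_1,\hat G_2]=l\,m(\partial)\,[q'(\partial),q]\,l\,m(\partial).
\]
This vanishes on half-forms, because $[q'(\partial),q]=\kappa(x\cdot\partial+\frac32)$.
\end{proof}

\chapter{Projective Flatness}\label{sec:flat}

We now pass to higher dimensions and prove the theorems of the introduction.

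\begin{proposition}\label{prop:product}
Let $X$ be $\PP^2$ or $(\PP^1)^n$, and let $N$ be a compact connected complex manifold without non-zero holomorphic vector fields. On $X\times N$, global quantizations of Poisson commuting symmetric bivector fields commute.
\end{proposition}

\begin{proof}
By the K\"unneth formula, each field is the sum of one on $X$ and one on $N$. The first is a quadratic expression in vector fields and so has a quantization. Subtracting it leaves a quantization of the second, which comes from $N$ because $X$ is compact. The anomaly is thus the sum of an anomaly on $X$ and one on $N$, and the latter is zero. By Theorem \ref{thm:surf}, only $X=(\PP^1)^n$ remains.

Here $G=\sum_iG^i+\sum_{i<j}G^{ij}$, where $G^i$ comes from the $i$th factor and $G^{ij}\in\mathfrak{sl}_2\otimes\mathfrak{sl}_2$ from the $i$th and $j$th. We quantize term by term, using products of Lie derivatives for $G^{ij}$.

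For a set $I$ of indices, let $C_I$ be the commutator obtained by keeping only the terms of $\hat G_1,\hat G_2$ whose indices lie in $I$. The truncated symbols Poisson commute, as one sees by setting the other momenta to zero. Commuting symbols on a curve are proportional, so $C_{\{i\}}=0$. Theorem \ref{thm:surf} gives $C_{\{i,j\}}=0$. Thus the terms of $[\hat G_1,\hat G_2]$ involving at most two indices cancel.

For three distinct indices, the terms have the form
\[
[\Lie_\xi\Lie_\eta,\Lie_{\xi'}\Lie_\zeta]=\Lie_{[\xi,\xi']}\Lie_\eta\Lie_\zeta ,
\]
with $\xi,\xi'$ on one factor and $\eta,\zeta$ on the other two. Their sum is the operator defined by the corresponding component of $\{G_1,G_2\}$ in $\mathfrak{sl}_2^{\otimes3}$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (ii), the quantizations of Proposition \ref{prop:anomaly} descend to the product, where they commute by Proposition \ref{prop:product}. Proposition \ref{prop:holo} completes the proof.

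In case (i), suppose first that $\lambda\le0$. If $\lambda<0$, the canonical bundle is ample. If $\lambda=0$, holomorphic vector fields are parallel for a Ricci-flat K\"ahler metric, and $b_1(M)=0$. Either way, $M_\sigma$ has no non-zero holomorphic vector fields. If $\lambda>0$, then $M_\sigma$ is $\PP^1$ or a del Pezzo surface, and a del Pezzo surface is $\PP^1\times\PP^1$ or a blow-up of $\PP^2$. So (ii) applies in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Changing $F$ by a function on $\T$ changes the connections by scalar one-forms. We may therefore normalize $F$ to have mean zero on $M$. It is then unique, so $c$ and $\Omega$ are $\Gamma$-equivariant.

Let $\eta$ be a K\"ahler form on $S=\T/\Gamma$, and let $2m=\dim_{\mathbb R}M$. We may assume that $d=\dim_\C S\ge2$. The three-form $\int_M(c\wedge\bar\Omega)\,\omega^m$ descends to $S$. By Proposition \ref{prop:holo}, the form $\bar\Omega$ is closed, and $\bar\partial_\T c\wedge\bar\Omega\wedge\eta^{d-2}$ vanishes by type. Stokes' theorem gives
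\[
\int_S\Bigl(\int_M(\Omega\wedge\bar\Omega)\,\omega^m\Bigr)\wedge\eta^{d-2}=0 .
\]
As $\Omega$ has type $(2,0)$, the integrand is a positive multiple of $|\Omega|^2$. Hence $\Omega=0$, and (A) applies.
\end{proof}

The naturality of the anomaly also extends the theorem of \cite{AG} without any compactness assumption. The use of symmetry is suggested by the genus two case in \cite{GJ}.

\begin{proposition}
Let $H_\sigma$ be the group of automorphisms of $M_\sigma$ fixing every $G(V)_\sigma$. Suppose that, for $\sigma$ in a non-empty open set, $H_\sigma$ fixes no non-zero holomorphic vector field. Then both connections are projectively flat.
\end{proposition}

\begin{proof}
The group $H_\sigma$ fixes $\ell(G(V),G(W))$, so Proposition \ref{prop:holo} applies.
\end{proof}

\chapter{Rigid Families on Coadjoint Orbits}\label{sec:orbits}

Let $M\subset\mathfrak k^*$ be a coadjoint orbit of a compact semisimple group, with its invariant K\"ahler structure. An element $H\in S^2\mathfrak k_\C$ is a quadratic function on $\mathfrak k_\C^*$. It also defines a holomorphic symmetric bivector field $G_H$ on $M$. The following construction uses Hamiltonian flows in complex time, as in \cite{BLU}.

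\begin{proposition}\label{prop:orbit}
If $H_1,\dots,H_d\in S^2\mathfrak k_\C$ Poisson commute, then there is a rigid holomorphic family of K\"ahler structures on $M$, parametrized by a ball around $0\in\C^d$, such that $G(\partial/\partial\sigma_j)$ at $\sigma=0$ is a fixed non-zero multiple of $G_{H_j}$.
\end{proposition}

\begin{proof}
The complex orbit $Z\supset M$ is a twisted cotangent bundle $\varpi\colon Z\to M$ with $\varpi|_M=\mathrm{id}$, and its symplectic form restricts to $\omega$. In adapted Darboux coordinates $(z,p)$, the function $H_j$ is quadratic in $p$, with leading part $G_{H_j}$ up to a fixed constant.

Let $\Phi_\sigma$ be the time-one flow of $\sum\sigma_jH_j$. For small $\sigma$ it is defined near $M$, and $\varpi\circ\Phi_\sigma|_M$ is a diffeomorphism. Let $J_\sigma$ be the pullback of the complex structure. Denote the restrictions of $z\circ\Phi_\sigma$ and $p\circ\Phi_\sigma$ to $M$ by $z$ and $p$ again.

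Then $\omega=dp_a\wedge dz^a$ has no $(0,2)$-part for $J_\sigma$. Being real, it equals $\bar\partial p_a\wedge dz^a$, and it is positive for small $\sigma$. The family is holomorphic, since the $z^a$ depend holomorphically on $\sigma$. Differentiating $dz^a\circ J=i\,dz^a$ along $V=\partial/\partial\sigma_j$ gives
\[
dz^a\circ V[J]=2i\,\bar\partial V[z^a]=2i\,\frac{\partial^2H_j}{\partial p_a\partial p_b}\,\bar\partial p_b .
\]
The second derivatives depend only on $z$. So $G(V)$ is holomorphic and has the stated value at $\sigma=0$.
\end{proof}

For example, the Gaudin Hamiltonians give rigid families on a product of spheres of equal area. The Casimir element and an Euler top Hamiltonian of $\mathfrak{so}_3\subset\mathfrak{sl}_3$ give one on $\PP^2$. The symmetry groups have positive dimension, and Theorem \ref{thm:main} applies.

\subsection*{The General Case}

We end with two observations on what remains open.

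\begin{proposition}
Suppose that both connections are projectively flat for every rigid holomorphic family on every projective space. Then, for every finite-dimensional complex Lie algebra $\mathfrak g$, Poisson commuting elements of $S^2\mathfrak g$ have commuting symmetrizations in $U(\mathfrak g)$.
\end{proposition}

\begin{proof}
The commutator of the symmetrizations has degree at most two and is odd under the antipode, so it lies in $\mathfrak g$. By Ado's theorem, embed $\mathfrak g$ in some $\mathfrak{sl}_{n+1}$. The symmetrizations act on the half-forms of $\PP^n$ as quantizations, so their commutator acts as the anomaly. This vanishes by (A) and Propositions \ref{prop:anomaly} and \ref{prop:orbit}. The action of $\mathfrak g$ is faithful, so the commutator is zero.
\end{proof}

We do not know whether this conclusion holds. The second observation is that a proof of the general case must use global information, as section \ref{sec:surf} does.

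\begin{proposition}
There are Poisson commuting polynomial symmetric bivector fields on $\C^3$ which have no commuting quantizations near the origin.
\end{proposition}

\begin{proof}
Use the coordinates $(a+b,ab,t)$ on $\C^3$. The fields
\[
G_1=(ab)^3p_ap_b,\qquad G_2=(a^3p_a+b^3p_b)p_t
\]
are polynomial in these coordinates. With $z=a^{-2}$ and $w=b^{-2}$, they become $4p_zp_w$ and $-2(p_z+p_w)p_t$. So they Poisson commute, and the operators $\hat G_{i,\nu}$ commute for $\nu=dz\wedge dw\wedge dt$.

Let $\hat G_i=\hat G_{i,\nu}+c_i$ be holomorphic near the origin. Formula \eqref{eq:volume}, with $\psi^2=(a-b)(ab)^3$, gives
\[
c_1=-\frac{(ab)^3}{4(a-b)^2}+\text{holomorphic}.
\]
If the $\hat G_i$ commute, the $t$-component of \eqref{eq:change} gives $(\partial_z+\partial_w)c_1=0$. At $t=0$, the part of $c_1$ which is homogeneous of degree four in $(a,b)$ must then be a multiple of
\[
(z-w)^{-2}=\frac{(ab)^4}{(a-b)^2(a+b)^2}.
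\]
This is impossible, since that part has a pole along $a=b$ and none along $a=-b$.
\end{proof}

\renewcommand{\bibname}{References}
\end{document}
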